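\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Index and nullity of the AdS Taub-bolt metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Morse index and the nullity of the AdS Taub-bolt metrics, with no symmetry assumed on the perturbations. The large branch is strictly stable, the small branch has index one, and only the metric at which the two branches meet is degenerate.
\end{abstract}

\maketitle

\section{Introduction}

We consider Poincar\'e--Einstein metrics $g$ on the interior $M$ of a compact oriented $4$-manifold with connected boundary $X$. This means that $\Ric=-3g$ and that $\rho^2g$ extends to a smooth metric up to $X$, where $\rho$ is a defining function of the boundary. The class of $\gamma=\rho^2g|_{TX}$ is the conformal infinity of $g$. The second variation of the Einstein--Hilbert action is governed by
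\[
Lh=\nabla^*\nabla h-2\mathring Rh,\qquad Q(h)=\int_M\langle Lh,h\rangle,
\]
where $h$ is a trace-free symmetric $2$-tensor. The essential spectrum of $L$ is $[\frac94,\infty)$, see \cite{Lee}. Since $\delta L=(\nabla^*\nabla+3)\delta$, eigentensors with non-positive eigenvalue are divergence free. The \emph{index} of $g$ is the number of negative eigenvalues. Elements of the $L^2$-kernel are called \emph{zero modes}, and the dimension of this kernel is the \emph{nullity}. The metric is \emph{non-degenerate} if its nullity vanishes, and \emph{strictly stable} if its index vanishes as well. By the work of Graham and Lee \cite{GL}, Biquard \cite{Biq} and Lee \cite{Lee}, a non-degenerate metric can be deformed to fill every nearby conformal class.

The classical examples are the metrics of Page and Pope \cite{PP},
\begin{equation}\label{metric}
g=\frac{dr^2}{V}+V\sigma^2+(r^2-n^2)(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),
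\end{equation}
where $\sigma=d\tau+2n\cos\vartheta\,d\varphi$ and
\[
V=\frac{r^4+(1-6n^2)r^2-2mr+n^2-3n^4}{r^2-n^2}.
\]
If $n>0$ and $\tau$ has period $8\pi n$, the conformal infinity is the Berger sphere $\gamma=\sigma^2+d\vartheta^2+\sin^2\vartheta\,d\varphi^2$. There are two ways to close up \eqref{metric} smoothly. Closing at a point gives the self-dual AdS Taub-NUT metrics on the ball \cite{Ped}. Closing at a $2$-sphere $\{r=r_b\}$, the \emph{bolt}, requires $V(r_b)=0$ and $V'(r_b)=\frac1{2n}$. These conditions determine $m$ and give
\begin{equation}\label{param}
r_b=nt,\qquad n^2=\frac{t-2}{6(t^2-1)},\qquad t>2.
\end{equation}
The resulting \emph{AdS Taub-bolt metrics} $g_t$ live on the complement of a ball in $\mathbb{CP}^2$. They are basic examples in the AdS/CFT correspondence \cite{CEJM,HHP}. The function $n(t)$ attains its maximum at
\[
t_*=2+\sqrt3,
\]
so every Berger sphere with $n<n(t_*)$ bounds a small bolt ($t<t_*$) and a large bolt ($t>t_*$).

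Non-degeneracy is known for metrics of non-positive sectional curvature \cite{Biq,Lee}. Fine \cite{Fine} proved it when the curvature operator is negative definite on $\Lambda^+$ or on $\Lambda^-$, which covers AdS Taub-NUT. For stability under this condition on closed manifolds see \cite{Art}. Chru\'sciel, Delay and Klinger \cite{CDK} used the master equations of static black holes to show that the AdS Schwarzschild metrics are non-degenerate except for one value of the mass. None of this applies to $g_t$, which is not static and has positive curvature eigenvalues on both $\Lambda^+$ and $\Lambda^-$. Warnick \cite{War} studied invariant perturbations of $g_t$, in part numerically. He found a negative mode on the small branch and argued that the large branch is stable.

We prove this prediction for arbitrary perturbations, and determine the exact index and nullity.

\begin{The}\label{main}
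The AdS Taub-bolt metric $g_t$ has
\begin{enumerate}
\item index $1$ and nullity $0$ for $2<t<t_*$,
\item index $0$ and nullity $1$ for $t=t_*$,
\item index $0$ and nullity $0$ for $t>t_*$.
\end{enumerate}
\end{The}

\begin{Rem}
By \cite[Theorem A]{Lee}, every conformal class on $S^3$ close to a Berger class with $n<n(t_*)$ therefore bounds at least two Poincar\'e--Einstein metrics on the complement of a ball in $\mathbb{CP}^2$, one near each branch.
\end{Rem}

The main step is a bound on the nullity which does not use separation of variables. The rescaled Weyl curvatures $\rho^{-3}W^\pm$ have boundary values $E_0^\pm$, which are trace-free symmetric tensors on $X$. Up to constant factors, their sum is the holographic stress tensor and their difference is the Cotton--York tensor of $\gamma$.

\begin{The}\label{kernel}
Let $(M,g)$ be a simply connected Poincar\'e--Einstein $4$-manifold such that $W^\pm$ has eigenvalues $2\psi_\pm,-\psi_\pm,-\psi_\pm$ with $\psi_\pm>0$. Assume that $E_0^\pm=c_\pm S_0$ for positive constants $c_\pm$ and a nowhere vanishing tensor $S_0$. Then the space of zero modes injects linearly into the space of conformal Killing fields of $(X,\gamma)$.
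\end{The}

\begin{Rem}
The proof uses the positivity of the Riemannian Teukolsky operator. For compact and for Ricci-flat ALF metrics this is due to Andersson and Araneda \cite{AA1}, after Nilsson \cite{Nil} had treated the Ricci-flat Kerr and Taub-bolt metrics. Related rigidity theorems are in \cite{Wu,LeB,BGL,AA2}. In those settings there is no contribution from infinity. Here there is one, and it has no a priori sign. We show that the contributions of the two orientations cancel after weighting with $c_\pm^2$. In Lorentzian signature a pair of Teukolsky equations is also coupled through the conformal boundary, see \cite{GH}.
\end{Rem}

\section{Linear stability of the Taub-bolt family}

We first prove Theorem \ref{kernel}. We then show that smoothness at the bolt excludes zero modes of $g_t$ for $t\neq t_*$, so that the index can be read off at the two ends of the family. Throughout, $\Delta=\operatorname{div}\operatorname{grad}$.

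Trace-free symmetric tensors are sections of $\Lambda^+\otimes\Lambda^-$, and in these terms
\begin{equation}\label{rough}
L=\nabla^*\nabla-2W^+-2W^--2.
\end{equation}
Let $d_\pm h$ be the covariant exterior derivative of $h$ viewed as a $\Lambda^\pm$-valued $2$-form. As $g$ is Einstein, the curvature of the bundle $\Lambda^\pm$ has no component in $\Lambda^\mp$. The corresponding Hodge Laplacian is therefore $\nabla^*\nabla-2W^\mp-4$. This gives the known formula (compare \cite{Art,BO})
\begin{equation}\label{chiral}
Q(h)=2\int_M|d_\pm h|^2+\langle(1-W^\pm)h,h\rangle .
\end{equation}

Suppose that $W=W^+$ or $W^-$ has eigenvalues $2\psi,-\psi,-\psi$ with $\psi>0$. Let $\omega$ be an eigenform for $2\psi$ with $|\omega|^2=2$. For a constant $c>0$ define a function $F$ and a vector field $\xi$ by
\begin{equation}\label{defF}
\psi=cF^{-3},\qquad dF=-\iota_\xi\omega.
\end{equation}
By Derdzi\'nski's theorem \cite{Der}, $\hat g=F^{-2}g$ is K\"ahler, with K\"ahler form $F^{-2}\omega$ and scalar curvature $\hat s=12c/F$. Its Ricci tensor is Hermitian, so by the Einstein equation the $\hat g$-Hessian of $1/F$ is Hermitian too. Hence $\xi$ is a Killing field of $\hat g$ and of $g$. Moreover,
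\begin{align}
\Delta(1/F)&=-2(1+\psi)/F,\label{yamabe}\\
\tfrac12\langle d\xi^\flat,\omega\rangle&=F+cF^{-2},\label{twist}\\
|\nabla\omega|^2&=2\,|d\log F|^2\,|\omega|^2.\label{nablaomega}
\end{align}
Indeed, \eqref{yamabe} is the conformal change of the scalar curvature. Differentiating $\xi^\flat\wedge F^{-2}\omega=-*d(1/F)$ then gives \eqref{twist}. Finally, complete $\omega$ to an orthogonal frame $\omega,\omega_2,\omega_3$ of forms of equal length, and write $\nabla\omega=\alpha_2\otimes\omega_2+\alpha_3\otimes\omega_3$. The Bianchi identity gives $\alpha_j\wedge\omega=-d\log F\wedge\omega_j$, which implies \eqref{nablaomega}.

\subsection{Zero modes near conformal infinity}

Fix $\gamma$ and let $\rho$ be the associated geodesic defining function. Near $X$ we have \cite{FG}
\[
g=\rho^{-2}(d\rho^2+\gamma_\rho),\qquad \gamma_\rho=\gamma+\rho^2\gamma_2+\rho^3\gamma_3+\dots,
\]
and $\gamma_2$ is determined by $\gamma$.

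\begin{Lem}\label{gauge}
For every zero mode $h$ there is a vector field $Z$ with $|Z|+|\nabla Z|=O(\rho^3)$ such that $k=h+\mathcal L_Zg$ satisfies $\iota_{\partial_\rho}k=0$ near $X$ and $\rho^{-1}k$ is smooth up to $X$. If $M$ is simply connected, the map $h\mapsto k_3=\rho^{-1}k|_X$ is injective.
\end{Lem}

\begin{proof}
This is standard, and we recall the argument. The tensor $h$ solves the linearized Einstein equation. It is polyhomogeneous with $|h|=O(\rho^3)$, see \cite{Lee,Maz}. The condition $\iota_{\partial_\rho}k=0$ is a triangular system of ordinary differential equations for $Z$ along the $\rho$-lines. We integrate it from $\rho=0$ and cut off the solution by a function of $\rho$. The linearized Fefferman--Graham recursion determines the expansion of $k$ from $k_3$. Since $\dim X$ is odd, it contains only integer powers of $\rho$.

If $k_3=0$, then $k$ vanishes near $X$ by Biquard's unique continuation theorem \cite[Th\'eor\`eme 2]{BiqUC}. Thus $\mathcal L_Zg=-h$ near $X$. This equation for $Z$ is of finite type with real analytic coefficients, so its solution continues to all of the simply connected manifold $M$. Then $\|h\|^2=-\int_M\langle h,\mathcal L_Zg\rangle=0$, because $\delta h=0$.
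\end{proof}

Given a zero mode, we put $g^\eps=g+\eps k$ and denote $\partial_\eps|_{\eps=0}$ by a dot. The metric $g^\eps$ is Einstein modulo $\eps^2$, and $\rho^2g^\eps$ is smooth up to $X$.

Near $X$ identify $T^*X$ with $\Lambda^\pm$ by $v\mapsto\rho^{-2}(d\rho\wedge v\pm *v)$, where $*$ is the Hodge star of $\gamma_\rho$. Then $W^\pm=\rho^3E^\pm(\rho)$, with endomorphisms $E^\pm(\rho)$ of $T^*X$ which are smooth up to $\rho=0$. Let $E_0^\pm=E^\pm(0)$. The Riccati equation of the level sets of $\rho$ gives $E_0^++E_0^-=-3\gamma_3$. The Codazzi equation shows that $E_0^+-E_0^-$ is a fixed multiple of the Cotton--York tensor of $\gamma$. Since $\gamma$ does not depend on $\eps$,
\begin{equation}\label{T}
\dot E_0^+=\dot E_0^-=T,\qquad T:=-\tfrac32k_3.
\end{equation}

By the conformal covariance of the Bianchi identity, $E^\pm$ is a closed $\Lambda^\pm$-valued $2$-form for the metric $d\rho^2+\gamma_\rho$. The boundary is totally geodesic for this metric. So at $\rho=0$ the terms containing $d\rho$ give $\partial_\rho E^\pm=\pm\curl E^\pm$, where $\curl=*d^\nabla$ is taken with respect to $\gamma$. The same holds for $\dot E^\pm$. Under the hypotheses of Theorem \ref{kernel} we obtain
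\begin{equation}\label{jets}
\begin{split}
E^\pm(\rho)&=c_\pm(S_0\pm\rho\curl S_0)+O(\rho^2),\\
\dot E^\pm(\rho)&=T\pm\rho\curl T+O(\rho^2).
\end{split}
\end{equation}

\subsection{Variation of the Weyl curvature}

Let $g$ be as in Theorem \ref{kernel}. We omit the sign $\pm$ as long as only one orientation is involved. For small $\eps$ the largest eigenvalue $2\psi^\eps$ of $W(g^\eps)$ is simple. Let $\omega^\eps$ be its eigenform and $P^\eps$ the orthogonal projection onto $\R\omega^\eps$. Define $F^\eps$ and $\xi^\eps$ by \eqref{defF}, with $c=c_\pm$ independent of $\eps$, and set $\hat g^\eps=(F^\eps)^{-2}g^\eps$. As $S_0$ has no zeros, $1/F^\eps$ is a defining function of $X$. Hence $\hat g^\eps$ and $\xi^\eps$ are smooth up to $X$. We can write
\begin{equation}\label{defPhi}
\mathcal W:=\frac{W(g^\eps)}{\psi^\eps}=3P^\eps-I+\eps\Phi+O(\eps^2),
\end{equation}
where $\Phi$ is a trace-free symmetric endomorphism of $\omega^\perp$, smooth up to $X$. It satisfies the Teukolsky equation, whose short derivation we include.

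\begin{Lem}\label{teuk}
With respect to the K\"ahler metric $\hat g$,
\[
\hat\nabla^*\hat\nabla\Phi+\frac{18c}{F}\,\Phi=0.
\]
\end{Lem}

\begin{proof}
The endomorphism $\mathcal W$ equals $c^{-1}F^\eps\,W(\hat g^\eps)$, so it is divergence free for $\hat g^\eps$ modulo $\eps^2$. The Weitzenb\"ock formula for the weighted Weyl curvature \cite{LeB} gives
\[
\hat\nabla^*\hat\nabla\mathcal W+\frac{\hat s}{2}\mathcal W-\frac cF\left(6\mathcal W^2-2\tr(\mathcal W^2)I\right)=O(\eps^2),
\]
with all quantities taken at $\eps$. We compress this equation to $(\omega^\eps)^\perp$ and take the trace-free part. The compression of $\hat\nabla^*\hat\nabla P^\eps$ is quadratic in $\hat\nabla P^\eps=O(\eps)$ and does not contribute. The compressions of $\mathcal W$ and $\mathcal W^2$ are $-I+\eps\Phi$ and $I-2\eps\Phi$ to first order. The coefficient of $\eps$ is thus $\hat\nabla^*\hat\nabla\Phi+(\hat s/2+12c/F)\Phi$, and $\hat s=12c/F$.
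\end{proof}

\begin{Lem}\label{vanish}
For every zero mode we have $\Phi_+=\Phi_-=0$.
\end{Lem}

\begin{proof}
Since $E_0^\pm=c_\pm S_0$, the functions $\rho F_+$ and $\rho F_-$ have the same boundary value $f>0$. Along $X$ both metrics $\hat g_\pm$ equal $f^{-2}(d\rho^2+\gamma)$. Lemma \ref{teuk} and Green's formula give
\[
I_\pm:=\int_M\Big(|\hat\nabla\Phi_\pm|^2+\frac{18c_\pm}{F_\pm}|\Phi_\pm|^2\Big)dv_{\hat g_\pm}
=-\frac12\int_Xf^{-2}\,\partial_\rho|\Phi_\pm|^2\,dv_\gamma .
\]
Let $A$ be an endomorphism of a $3$-dimensional space with a simple largest eigenvalue $2a>0$, and let $\Pi$ be the complementary spectral projection. For a second endomorphism $B$ let $B_0$ be the trace-free part of $\Pi B\Pi$ on the image of $\Pi$, and put
\[
q(A,B)=a^{-2}\tr(B_0^2).
\]
This function is smooth, and homogeneous of degree $-2$ in $A$. Differentiating \eqref{defPhi} and using $(I-P)\dot P(I-P)=0$, we find $|\Phi_\pm|^2=q(E^\pm,\dot E^\pm)$. By \eqref{jets},
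\[
c_\pm^2|\Phi_\pm|^2=q\big(S_0\pm\rho\curl S_0,\;T\pm\rho\curl T\big)+O(\rho^2).
\]
The $\rho$-derivatives of these two expressions at $\rho=0$ are opposite. Therefore $c_+^2I_++c_-^2I_-=0$. Both integrands are non-negative, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
By Lemma \ref{vanish} and \eqref{defPhi}, $P^\eps$ is divergence free for $\hat g^\eps$ modulo $\eps^2$. With $\hat\omega=(F^\eps)^{-2}\omega^\eps$ this reads $d^{\hat\nabla}(\hat\omega\otimes\hat\omega)=O(\eps^2)$. The component with values in $\hat\omega^\perp$ is $\hat\nabla\hat\omega\wedge\hat\omega$. Wedging with $\hat\omega$ is injective on $1$-forms, so $\hat\nabla\hat\omega=O(\eps^2)$. Thus $\hat g^\eps_\pm$ is K\"ahler to first order. The arguments following \eqref{defF} show that, modulo $\eps^2$, the field $\xi_\pm^\eps$ is Killing for $\hat g_\pm^\eps$ and $g^\eps$, and \eqref{twist} holds.

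By \eqref{defF}, $\xi_\pm^\eps$ is tangent to $X$. There it spans the top eigenspace of $E_0^\pm$, and its $\gamma$-length is the boundary value of $\rho F_\pm^\eps$. Hence on $X$
\[
E_0^\pm=c_\pm S(\xi^\eps_\pm),\qquad S(\xi):=|\xi|^{-5}\left(3\,\xi\otimes\xi-|\xi|^2I\right).
\]
Choose the signs of $\omega_\pm$ such that $\xi_+=\xi_-=:\xi$ on $X$ for $\eps=0$. Then \eqref{T} gives $T=dS_\xi(c_\pm\dot\xi_\pm)$. The differential $dS_\xi$ is injective, because $\pm\xi$ can be recovered smoothly from $S(\xi)$. Therefore
\begin{equation}\label{eta}
\eta:=c_+\dot\xi_+|_X=c_-\dot\xi_-|_X .
\end{equation}
The fields $\xi_\pm^\eps|_X$ are conformal Killing modulo $\eps^2$ for the fixed metric $\gamma$, so $\eta$ is a conformal Killing field. If $\eta=0$, then $T=0$, and $h=0$ by Lemma \ref{gauge}.
\end{proof}

\subsection{Smoothness at the bolt}

From now on $g=g_t$. Put
\[
F_\pm=r\mp n,\qquad \omega_\pm=dr\wedge\sigma\pm F_+F_-\sin\vartheta\,d\vartheta\wedge d\varphi .
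\]
The metrics $F_\pm^{-2}g$ are K\"ahler metrics of Calabi type with K\"ahler forms $F_\pm^{-2}\omega_\pm$, and $\xi_\pm=\partial_\tau$. Inserting $V$ we find
\begin{equation}\label{Vprime}
\tfrac12\langle d\partial_\tau^\flat,\omega_\pm\rangle=\frac{V'}2\mp\frac{nV}{r^2-n^2}=F_\pm+\frac{c_\pm}{F_\pm^2},
\qquad c_\pm=m\mp n(1-4n^2),
\end{equation}
and $W^\pm$ has eigenvalues $2\psi_\pm,-\psi_\pm,-\psi_\pm$ with $\psi_\pm=c_\pm F_\pm^{-3}$. On the bolt the expression \eqref{Vprime} equals $\frac1{4n}$. Together with \eqref{param} this gives
\begin{equation}\label{bolt}
2\psi_+(r_b)=1+3\mu,\qquad 2\psi_-(r_b)=1+\mu,\qquad \mu:=\frac3{t-2}.
\end{equation}
In particular $c_\pm>0$. Since $E_0^\pm=c_\pm S(\partial_\tau)$, Theorem \ref{kernel} applies.

\begin{Rem}
For the Page--Pope metrics on a line bundle of degree $\pm d$, $d\ge0$, over a closed surface $\Sigma$, the same computation gives $\psi_-(r_b)>-1$ and
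\[
(2\psi_-(r_b)-1)\operatorname{Area}(\text{bolt})=2\pi(\chi(\Sigma)-d).
\]
If $d\geq\chi(\Sigma)$, then $W^-<1$ off the bolt, and \eqref{chiral} yields strict stability. The only other cases are AdS Schwarzschild and the metrics $g_t$.
\end{Rem}

\begin{Lem}\label{nullity}
The nullity of $g_t$ is $0$ for $t\neq t_*$ and at most $1$ for $t=t_*$.
\end{Lem}

\begin{proof}
As $4n^2<1$, the Cotton--York tensor of $\gamma$ has constant non-zero length. So every conformal Killing field of $\gamma$ is Killing, and these fields form $\R\partial_\tau\oplus\mathfrak{su}(2)$. The map $h\mapsto\eta$ is injective and $\mathrm U(2)$-equivariant. Its image is thus contained in $\R\partial_\tau$, or else it contains $\partial_\varphi\in\mathfrak{su}(2)$. We show that $\eta=\partial_\varphi$ is impossible and that $\eta=\partial_\tau$ forces $t=t_*$.

Let $\eta=a\partial_\tau+b\partial_\varphi$. By equivariance, $h$, $k$ and $g^\eps$ are invariant under $\partial_\tau$ and $\partial_\varphi$. Hence $\mathcal L_{\dot\xi_\pm}g=-\mathcal L_{\partial_\tau}k=0$. A Killing field of $g$ is determined by its values on $X$, so \eqref{eta} gives
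\[
\xi_\pm^\eps=\partial_\tau+\eps\,\eta/c_\pm\quad\text{on }M.
\]
Here and for the rest of the proof we compute modulo $\eps^2$.

For $w\in\{1,-1\}$ consider the fibre $D_w=\{\cos\vartheta=w\}$. It is the zero set of $Y=\partial_\varphi-2nw\,\partial_\tau$, which rotates its normal planes with angular velocity $w$. The forms $\omega_\pm^\eps$ are invariant under this rotation. Along $D_w$ they are therefore the sum and the difference of the tangential and normal area forms of $g^\eps$, and $\frac12\langle dY^\flat,\omega_\pm^\eps\rangle=\pm w$. Write
\[
\xi^\eps_\pm=\lambda_\pm\partial_\tau+\frac{\eps b}{c_\pm}Y,\qquad
\lambda_\pm=1+\eps\,\frac{a+2nwb}{c_\pm},\qquad G_\pm=\frac{F^\eps_\pm}{\lambda_\pm}.
\]
By \eqref{defF}, $dG_+$ and $dG_-$ agree on $TD_w$. So $G_+-G_-$ is constant on $D_w$. To find the constant we use \eqref{twist}, which on $D_w$ reads
\begin{equation}\label{axis}
G_\pm+\frac{c_\pm}{\lambda_\pm^3G_\pm^2}=\tfrac12\langle d\partial_\tau^\flat,\omega^\eps_\pm\rangle\pm\frac{\eps bw}{c_\pm}.
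\end{equation}
For $\eps=0$ the difference $\frac12\langle d\partial_\tau^\flat,\omega_+-\omega_-\rangle$ tends to $-2n$ at infinity, by \eqref{Vprime}. Its $\eps$-derivative along $D_w$ is $O(\rho^2)$, because $|k|+|\nabla k|=O(\rho^3)$ and $|\partial_\tau|+|\nabla\partial_\tau|=O(\rho^{-1})$. The terms $G_\pm^{-2}$ and their $\eps$-derivatives are $O(\rho^2)$ as well. We conclude that
\begin{equation}\label{constant}
G_+-G_-=-2n+\eps bw\Big(\frac1{c_+}+\frac1{c_-}\Big)\quad\text{on }D_w.
\end{equation}

\emph{The case $\eta=\partial_\varphi$.} On the bolt $\partial_\tau$ vanishes, so \eqref{defF} gives $d\dot F_\pm=-c_\pm^{-1}\iota_{\partial_\varphi}\omega_\pm$ there. That is,
\[
\dot F_\pm=\mp\frac{F_+F_-}{c_\pm}\cos\vartheta+\text{const}\quad\text{on the bolt}.
\]
At the point where $D_w$ meets the bolt, the derivative of \eqref{constant} is
\[
\dot F_+-\dot F_--2nw\Big(\frac{F_+}{c_+}-\frac{F_-}{c_-}\Big)=w\Big(\frac1{c_+}+\frac1{c_-}\Big).
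\]
Subtracting the equations for $w=1$ and $w=-1$, we obtain at $r=r_b$
\[
\frac{1+F_+F_-+2nF_+}{c_+}+\frac{1+F_+F_--2nF_-}{c_-}=0.
\]
But $2nF_-(r_b)=\frac{t-2}{3(t-1)}<1$, so both terms are positive. This is a contradiction.

\emph{The case $\eta=\partial_\tau$.} The flow of $\partial_\tau$ has period $8\pi n$. For every $\eps$ it therefore rotates the normal planes of the bolt with angular velocity $\frac1{4n}$. At the point where $D_w$ meets the bolt, \eqref{axis} becomes
\[
G_\pm+\frac{c_\pm-3\eps}{G_\pm^2}=\frac1{4n},\qquad\text{hence}\qquad
F_\pm^2(1-2\psi_\pm)\,\dot G_\pm=3.
\]
By \eqref{constant} we have $\dot G_+=\dot G_-$. Now \eqref{bolt} gives $3F_+^2=F_-^2$ at $r=r_b$. This means $\sqrt3\,(t-1)=t+1$, that is, $t=t_*$.
\end{proof}

\subsection{Estimates at the ends of the family}

\begin{Lem}\label{large}
For $t>21$ the metric $g_t$ is strictly stable.
\end{Lem}

\begin{proof}
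Write $F=F_-$ and $\psi=\psi_-$. By \eqref{Vprime} we have $V'\le2F(1+\psi)$, so
\[
\big(V+(2\psi-1-\mu)F^2\big)'\le-2\mu F<0 .
\]
The bracket vanishes at $r_b$ by \eqref{bolt}. Hence $|d\log F|^2=V/F^2\le1-2\psi+\mu$. For $u=F^{-6}$, equation \eqref{yamabe} now gives
\[
-\frac{\Delta u}{u}=12(1+\psi)-30\,|d\log F|^2\ge12-30\mu-30(1-2\psi).
\]
Let $h$ have compact support. By Kato's inequality and the positivity of $u$,
\[
\int_M|\nabla h|^2\ge\int_M\big|d|h|\big|^2\ge\int_M-\frac{\Delta u}u\,|h|^2 .
\]
The functions $\psi_\pm$ decrease in $r$, so $2W^++2W^-+2\le6+8\mu$. Thus \eqref{rough} and \eqref{chiral} imply, respectively,
\begin{align*}
Q(h)&\ge\int_M\big(6-38\mu-30(1-2\psi)\big)|h|^2,\\
Q(h)&\ge\int_M2(1-2\psi)|h|^2 .
\end{align*}
Adding $15$ times the second inequality to the first, we get $16\,Q(h)\ge(6-38\mu)\|h\|^2$. The constant is positive for $t>21$.
\end{proof}

The next test tensor is of the type used by Biquard and Ozuch \cite{BO} for compact and Ricci-flat metrics.

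\begin{Lem}\label{small}
For $t$ close to $2$ the index of $g_t$ is positive.
\end{Lem}

\begin{proof}
Take $h=F_+^{-2}\omega_+\otimes F_-^{-2}\omega_-$, which lies in $H^1$. The second factor is closed, and $|\beta\wedge\omega_-|^2=\frac12|\beta|^2|\omega_-|^2$ for every $1$-form $\beta$. So \eqref{nablaomega} gives $2|d_+h|^2=6\,|d\log F_+|^2|h|^2$. Substituting $r=ns$ in \eqref{chiral}, we see that $Q(h)$ is a positive multiple of
\[
\int_t^\infty\Big(\frac{6V}{(s-1)^2}+2n^2-\frac{4c_+}{n(s-1)^3}\Big)\frac{ds}{(s^2-1)^3}.
\]
As $t\to2$, equations \eqref{param}, \eqref{Vprime} and \eqref{bolt} give
\[
n\to0,\qquad \frac{c_+}n\to\frac14,\qquad \frac mn\to\frac54,\qquad V\to\frac{(s-2)(s-\frac12)}{s^2-1}.
\]
The bracket in the integral stays uniformly bounded. With $z=s-1$ the integral therefore converges to
\[
\int_1^\infty\frac{6z^2-4z-5}{z^7}\,p(z)\,dz,\qquad p(z)=\frac{z}{(z+2)^4}.
\]
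On $[1,\infty)$ the polynomial changes sign once, from negative to positive, at a point $z_0$. The function $p$ is positive and decreasing there. The limit is thus at most
\[
p(z_0)\int_1^\infty\frac{6z^2-4z-5}{z^7}\,dz=-\frac2{15}\,p(z_0)<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use $\sqrt{r-r_b}$ and $\frac{\tau}{4n}$ as polar coordinates on the fibres. Then the $g_t$ are metrics on a fixed manifold, and their compactifications depend smoothly on $t$. The first two min-max values $\nu_1(t)\le\nu_2(t)$ of $Q$ are therefore continuous in $t$. They are eigenvalues whenever they lie below $\frac94$. By Lemma \ref{nullity}, neither of them vanishes for $t\neq t_*$.

Lemma \ref{large} now implies $\nu_1>0$ on $(t_*,\infty)$, and Lemma \ref{small} implies $\nu_1<0$ on $(2,t_*)$. Hence $\nu_1(t_*)=0$. The nullity at $t_*$ is at most $1$, so $\nu_2(t_*)>0$. Consequently $\nu_2>0$ on all of $(2,\infty)$, and the three statements follow.
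\end{proof}

\begin{thebibliography}{99}

\bibitem{AA1} L. Andersson and B. Araneda, \emph{Mode stability of Hermitian instantons}, SIGMA \textbf{21} (2025), 022 (with M. Dahl), arXiv:2410.21210.

\bibitem{AA2} L. Andersson and B. Araneda, \emph{Infinitesimal rigidity of Hermitian gravitational instantons}, arXiv:2601.17206.

\bibitem{Art} D. Artacho, \emph{Stability of Einstein 4-manifolds satisfying a chiral curvature condition}, arXiv:2609.15159.

\bibitem{Biq} O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque \textbf{265} (2000).

\bibitem{BiqUC} O. Biquard, \emph{Continuation unique \`a partir de l'infini conforme pour les m\'etriques d'Einstein}, Math. Res. Lett. \textbf{15} (2008), arXiv:0708.4346.

\bibitem{BGL} O. Biquard, P. Gauduchon and C. LeBrun, \emph{Gravitational instantons, Weyl curvature, and conformally K\"ahler geometry}, Int. Math. Res. Not. (2024).

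\bibitem{BO} O. Biquard and T. Ozuch, \emph{Instability of conformally K\"ahler, Einstein metrics}, arXiv:2310.10109.

\bibitem{CEJM} A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, \emph{Large $N$ phases, gravitational instantons and the nuts and bolts of AdS holography}, Phys. Rev. D \textbf{59} (1999), 064010.

\bibitem{CDK} P. T. Chru\'sciel, E. Delay and P. Klinger, \emph{On non-degeneracy of Riemannian Schwarzschild-anti de Sitter metrics}, arXiv:1710.07597.

\bibitem{Der} A. Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math. \textbf{49} (1983), 405--433.

\bibitem{FG} C. Fefferman and C. R. Graham, \emph{The ambient metric}, Ann. of Math. Stud. \textbf{178}, Princeton University Press, 2012.

\bibitem{Fine} J. Fine, \emph{Non-degeneracy of Poincar\'e--Einstein four-manifolds satisfying a chiral curvature inequality}, arXiv:2212.00526.

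\bibitem{GH} O. Graf and G. Holzegel, \emph{Mode stability for the Teukolsky equations on Kerr-anti-de Sitter spacetimes}, arXiv:2205.02801.

\bibitem{GL} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem{HHP} S. W. Hawking, C. J. Hunter and D. N. Page, \emph{NUT charge, anti-de Sitter space, and entropy}, Phys. Rev. D \textbf{59} (1999), 044033.

\bibitem{LeB} C. LeBrun, \emph{Einstein manifolds, self-dual Weyl curvature, and conformally K\"ahler geometry}, Math. Res. Lett. \textbf{28} (2021), 127--144.

\bibitem{Lee} J. M. Lee, \emph{Fredholm operators and Einstein metrics on conformally compact manifolds}, Mem. Amer. Math. Soc. \textbf{183} (2006), no. 864.

\bibitem{Maz} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991), 1615--1664.

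\bibitem{Nil} G. Nilsson, \emph{Mode stability for gravitational instantons of type D}, arXiv:2309.03972.

\bibitem{PP} D. N. Page and C. N. Pope, \emph{Inhomogeneous Einstein metrics on complex line bundles}, Classical Quantum Gravity \textbf{4} (1987), 213--225.

\bibitem{Ped} H. Pedersen, \emph{Einstein metrics, spinning top motions and monopoles}, Math. Ann. \textbf{274} (1986), 35--59.

\bibitem{War} C. Warnick, \emph{Semi-classical stability of AdS NUT instantons}, Classical Quantum Gravity \textbf{23} (2006), arXiv:hep-th/0602127.

\bibitem{Wu} P. Wu, \emph{Einstein four-manifolds with self-dual Weyl curvature of nonnegative determinant}, Int. Math. Res. Not. (2021).

\end{thebibliography}

\end{document}
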